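\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Lul}{L^2_{\rm ul}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\title{Weighted Composition Operators on Paley--Wiener Spaces\\ with Arbitrary Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

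\maketitle

\begin{abstract}
\noindent
Every closed translation-invariant subspace of \(L^2(\R)\) is a Paley--Wiener space \(PW_S\), whose spectrum \(S\) is a measurable set. We determine when a weighted composition operator carries \(PW_S\) into \(PW_T\), assuming about the spectra only that \(S\) and \(\R\setminus T\) have positive measure. The symbol is uniformly continuous and obeys a growth condition that is automatic for unweighted operators.

\smallskip
\noindent
On a fixed nontrivial space the answer is a dichotomy. A uniformly continuous change of variable that preserves \(PW_S\) is affine, or else \(S\) is periodic and the symbol differs from \(\pm x\) by a periodic function. If \(T\) has finite measure, every measurable symbol of a composition operator into \(PW_T\) is affine. A nonaffine Lipschitz symbol forces \(T\) to have positive lower Beurling density. Without the growth condition, weighted operators have no local rigidity at all.

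\smallskip
\noindent
The spaces need not consist of analytic functions. The main tool is a uniqueness theorem for measures on graphs whose Fourier transforms vanish on a product of two measurable sets.
\end{abstract}

\tableofcontents

\section{Introduction}

For a measurable set \(S\subset\R\), let
\[
PW_S:=\{f\in L^2(\R):\ \widehat f=0\ \text{a.e. outside }S\}
\]
be the Paley--Wiener space with spectrum \(S\). By a theorem of Wiener, these are exactly the closed translation-invariant subspaces of \(L^2(\R)\). The choice \(S=[-\sigma,\sigma]\) gives the classical space \(B_\sigma^2\), and general spectra have been standard in sampling theory since Landau \cite{Landau}. Given Borel functions \(\psi:\R\to\C\) and \(\varphi:\R\to\R\), we put
\[
W_{\psi,\varphi}f:=\psi\cdot(f\circ\varphi),\qquad C_\varphi f:=f\circ\varphi,
\]
and ask when these operators send \(PW_S\) into \(PW_T\).

\smallskip
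\noindent
For bounded spectra the answer is a rigidity theorem, reminiscent of that of Beurling and Helson \cite{BH}. Azizi, Cochran and McDonald \cite{ACM} proved that a homeomorphism of the line that preserves bandlimited functions is affine, and Lebedev \cite{Lebedev} extended this to continuous maps between Euclidean spaces. Chac\'on, Chac\'on and Gim\'enez \cite{CCG} found the bounded composition operators on \(B_\pi^2\). Mukherjee, Jafari and McInroy \cite{MJM} studied the weights that can accompany an affine symbol.

\smallskip
\noindent
Our starting point is the work of Hai, Huy and Tien \cite{HHT}, who described all bounded operators \(W_{\psi,\varphi}:B_\sigma^p\to B_\tau^q\), \(0<p,q\le\infty\), with entire weight and symbol. There a nonconstant symbol is affine with a real slope \(a\), and the weight has exponential type at most \(\tau-\sigma|a|\). Affine rigidity is also known for certain kernel spaces whose spectral density decays faster than every exponential \cite{IIS}, for a general class of quasi-Banach spaces of entire functions \cite{Ishikawa}, and for regular de Branges spaces \cite{GMS}.

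\smallskip
\noindent
All of these results concern spaces of entire functions, and their proofs depend on this. For unbounded \(S\) analyticity is lost, even when \(|S|<\infty\). The conclusion can fail as well. If \(\theta\) has period \(2\pi/\omega\), then \(e^{it(x+\theta(x))}\) has spectrum in \(t+\omega\Z\). Hence the symbol \(x+\theta(x)\) respects every spectrum with \(S+\omega=S\). We know of no earlier classification for general spectra. The purpose of this paper is to give one, and to show that on a fixed space periodicity is the only source of nonaffine uniformly continuous changes of variable.

\smallskip
\noindent
We say that \(W_{\psi,\varphi}\) \emph{carries \(S\) into \(T\)} if \(W_{\psi,\varphi}f\in PW_T\) for every \(f\in PW_S\) with bounded spectrum. Every bounded operator \(W_{\psi,\varphi}:PW_S\to PW_T\) does so. The converse holds if \(S\) is bounded, or if \(W_{\psi,\varphi}\) is bounded on \(L^2(\R)\). We call \(\varphi\) \emph{admissible} if it is uniformly continuous and
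\begin{equation}\label{eq:G}
\bigl|\{x:\ |\varphi(x)|\le\lambda\}\bigr|=O(\lambda),\qquad\lambda\to\infty.
\end{equation}
For operators that carry a set of positive measure into \(T\), condition \eqref{eq:G} is automatic when \(|\psi|\) is bounded below. If moreover \(|T|<\infty\), uniform continuity is automatic too.

\smallskip
\noindent
Our main result, Theorem~\ref{thm:main}, assumes only that \(\varphi\) is admissible and that \(S\) and \(\R\setminus T\) have positive measure. It states that \(W_{\psi,\varphi}\) carries \(S\) into \(T\) exactly when a Carleson condition holds, the symbol has an asymptotic slope
\[
a=\lim_{|x|\to\infty}\frac{\varphi(x)}{x}\ne0,
\]
and all the functions \(\psi(x)e^{it(\varphi(x)-ax)}\), \(t\in\R\), have spectrum in the Minkowski difference
\[
T\ominus aS:=\{c\in\R:\ |(aS+c)\setminus T|=0\}.
\]
For intervals, this set is the residual band \(\{|c|\le\tau-\sigma|a|\}\) of \cite{HHT}. The theorem has three principal consequences.

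\smallskip
\noindent
The first is a classification on every nontrivial translation-invariant subspace (Theorem~\ref{thm:self} and Corollary~\ref{cor:self}). For uniformly continuous \(\varphi\), the operator \(C_\varphi\) carries \(S\) into itself if and only if either
\[
\varphi(x)=ax+b,\qquad a\neq0,\qquad aS\subset S,
\]
or
\[
\varphi(x)=\pm x+\theta(x),\qquad \theta(x+2\pi/\omega)=\theta(x),\qquad S=S+\omega=\pm S.
\]
The second concerns targets of finite measure (Theorem~\ref{thm:finite}). Here every measurable symbol of a composition operator is affine. It follows that two spaces with spectra of finite measure are related by a weighted change of variable only if the spectra are affinely equivalent. The third locates the threshold for rigidity (Theorem~\ref{thm:density}). A nonaffine Lipschitz symbol forces \(T\) to have positive lower Beurling density, and this density can be arbitrarily small.

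\smallskip
\noindent
Neither half of admissibility can be dropped from the main theorem. In particular, without \eqref{eq:G}, an arbitrary smooth symbol and bump weight on an interval extend to a pair for which \(W_{\psi,\varphi}\) maps \(B_1^2\) into some \(PW_T\) with \(|T|<\infty\) (Theorem~\ref{thm:flexible}).

\smallskip
\noindent
The proof views the problem as one of unique continuation. The operator carries \(S\) into \(T\) when the Fourier transform of a measure on the graph of \(\varphi\) vanishes on \((\R\setminus T)\times S\). This is close to the theory of Heisenberg uniqueness pairs \cite{HM}. Uniqueness results of this kind are known for semibounded evolutions \cite{BZ} and for periodic equations with superlinear dispersion \cite{Kirkeby,NWX}, but those mechanisms are not available here.

\smallskip
\noindent
We proceed in two steps. First we pass from the measurable product set to an open set. The product structure matters, since Kargaev's example shows that Beurling's gap theorem does not extend from intervals to sets of positive measure \cite[Chapter~VII]{Koosis}. Our test functions use outer functions in the manner of Carleman, Goluzin and Krylov \cite{Aizenberg}. Their errors are one-sided, and we place the errors in the two variables on opposite ends of the graph, where they cannot interact. Second, we show that a gap of the Fourier transform forces the graph to have a single asymptotic direction. For this we run the Gaussian proof of Holmgren's theorem \cite{Hormander,Sjostrand} along a sequence of scales.

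\smallskip
\noindent
We treat real symbols and \(L^2\) spaces on the line. Thus our results do not contain the \(L^p\) estimates of \cite{HHT}, and they leave the corresponding problem in several variables open.

\smallskip
\noindent
Section~\ref{sec:tools} contains the analytic tools, and Section~\ref{sec:wco} proves the main theorem. The three consequences are derived in Section~\ref{sec:class}. Section~\ref{sec:sharp} shows that the hypotheses are needed.

\bigskip
\noindent
\textbf{Notation.}
We write \(\widehat f(\xi)=\int f(x)e^{-ix\xi}\,dx\) and \(\check G(x)=\int G(t)e^{itx}\,dt\), and put \(\spec F:=\supp\widehat F\) for a tempered distribution \(F\). The inner product of \(L^2(\R)\) is \((\cdot,\cdot)\), and
\[
\|G\|_*^2:=\int_\R|G(t)|^2(1+t^2)\,dt .
\]
The space \(\Lul\) consists of the functions with \(\sup_x\int_x^{x+1}|\psi|^2<\infty\), and \(H^\infty\) refers to the upper half-plane. We write \(E^c=\R\setminus E\). Inclusions and equalities between spectra \(S,T\) and their affine images are understood up to null sets. Functions whose Fourier transform is integrable are taken to be continuous. The weight \(\psi\) is never zero almost everywhere, and \(W:=W_{\psi,\varphi}\). The symbol \(\lesssim\) denotes an inequality up to a constant factor, which never depends on the parameter \(\lambda\).

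\section{Analytic tools}
\label{sec:tools}

This section contains three kinds of estimates: a priori bounds for the weight and the symbol, test functions that are almost supported on a given measurable set, and a gap lemma for tempered distributions.

\subsection{Basic estimates}

The Carleson condition that we need is
\begin{equation}\label{eq:C}
\sup_{s\in\R}\int_{\{|\varphi-s|\le1\}}|\psi(x)|^2\,dx<\infty .
\end{equation}

\begin{lemma}[Carleson estimate]\label{lem:carleson}
\leavevmode
\begin{enumerate}
\item If \(|S|>0\) and \(W\) carries \(S\) into some set, then \eqref{eq:C} holds.
\item If \eqref{eq:C} holds, then \(\|W\check G\|_2\lesssim\|G\|_*\).
\item Suppose that \eqref{eq:C} holds. If \(\varphi\) is uniformly continuous, then \(\psi\in\Lul\). If \(\essinf|\psi|>0\), then \eqref{eq:G} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bounded set \(S_0\subset S\) of positive measure. Convergence in \(PW_{S_0}\) implies uniform convergence, so \(W:PW_{S_0}\to L^2\) has closed graph and is bounded. The function \(\check{\mathbf 1}_{S_0}\) does not vanish at the origin. Testing on its translates gives (a).

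For (b), put \(f=\check G\). By \eqref{eq:C} and the Sobolev inequality on unit intervals,
\[
\|Wf\|_2^2\lesssim\sum_{n\in\Z}\sup_{[n,n+1]}|f|^2\lesssim\|f\|_2^2+\|f'\|_2^2=2\pi\|G\|_*^2 .
\]
A uniformly continuous function maps unit intervals onto intervals of bounded length, which gives the first part of (c). The second follows by covering \([-\lambda,\lambda]\) with unit intervals.
\end{proof}

\noindent
The next lemma uses the separation of point evaluations, an idea that is central in \cite{HHT}.

\begin{lemma}[Automatic uniform continuity]\label{lem:uc}
Let \(|S|>0\), \(|T|<\infty\) and \(\essinf|\psi|>0\). If \(W\) carries \(S\) into \(T\), then \(\varphi\) agrees almost everywhere with an admissible function.
\end{lemma}

\begin{proof}
Every \(F\in PW_T\) satisfies \(|F(x)-F(x')|\le\epsilon(x-x')\|F\|_2\), where \(\epsilon(h):=\|e^{ih\xi}-1\|_{L^2(T)}\) tends to \(0\) with \(h\). Take \(S_0\) as above, and apply this to \(F=W\check G\) for a countable dense set of \(G\in L^2(S_0)\). For \(x,x'\) in a set of full measure we obtain
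\[
\bigl\|\psi(x)e^{it\varphi(x)}-\psi(x')e^{it\varphi(x')}\bigr\|_{L^2(S_0,\,dt)}\lesssim\epsilon(x-x').
\]
The left-hand side is at least \(|\psi(x)|\,D(\varphi(x)-\varphi(x'))\), where
\[
D(h)^2:=\min_{\alpha\in\C}\|e^{ith}-\alpha\|_{L^2(S_0)}^2=|S_0|-\frac{|\check{\mathbf 1}_{S_0}(h)|^2}{|S_0|}.
\]
The function \(D\) is continuous, is positive for \(h\ne0\), and has a positive limit at infinity. So \(\varphi\) is uniformly continuous on a set of full measure and extends from it to \(\R\). Lemma~\ref{lem:carleson} gives \eqref{eq:G}.
\end{proof}

\subsection{One-sided multipliers and packets}

Recall that a bounded function has spectrum in \([N,\infty)\) if and only if it belongs to \(e^{iNt}H^\infty\). We first construct a multiplier that is exponentially small on a given small set and differs from \(1\) only at positive frequencies outside a prescribed set.

\begin{lemma}[One-sided multipliers]\label{lem:multiplier}
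For each \(k\in\N\) there is a constant \(C_k\) with the following property. Let \(r,\lambda>0\), let \(|B|<\infty\), and let \(Z\) be a union of at most \(k\) closed intervals of length \(\lambda\). Put \(A:=C_k\exp\bigl(C_k\lambda\sqrt{r|B|}\bigr)\). Then there is \(M\in L^\infty(\R)\) such that
\[
\spec(M-1)\subset[0,\infty)\setminus Z,\qquad\|M\|_\infty\le A,\qquad|M|\le Ae^{-r\lambda}\ \text{a.e. on }B .
\]
\end{lemma}

\begin{proof}
If \(|B|=0\), take \(M=1\). Otherwise fix \(\eta\in C_c^\infty(-2,2)\) with \(\eta=1\) on \([-1,1]\).

\smallskip
\noindent
\emph{Step 1. Removing the low frequencies.}
Let \(O\in H^\infty\) be the outer function with \(|O|=\exp(-r\lambda\mathbf 1_B)\) on \(\R\). Then \(F:=1/O\) belongs to \(H^\infty\), and the Poisson formula gives
\[
|F(t+ih)|\le\exp(r\lambda|B|/h),\qquad h>0.
\]
Define \(\kappa\) by \(\widehat\kappa(\xi)=\eta(\xi/4\lambda)\). It is entire, and \(|\kappa(z)|\lesssim\lambda(1+\lambda|z|)^{-2}e^{8\lambda|\operatorname{Im}z|}\). By Cauchy's theorem,
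\[
(F*\kappa)(t)=\int_\R F(v+ih)\,\kappa(t-v-ih)\,dv .
\]
The choice \(h=\sqrt{r|B|}\) gives \(\|F*\kappa\|_\infty\le A_0:=C\exp\bigl(9\lambda\sqrt{r|B|}\bigr)\), with an absolute constant \(C\ge1\). Put \(m:=O\cdot(F*\kappa)\). Then \(|m|\le A_0\) on \(\R\) and \(|m|\le A_0e^{-r\lambda}\) on \(B\). Since \(F-F*\kappa\) has spectrum in \([4\lambda,\infty)\), so does
\[
1-m=O\cdot(F-F*\kappa).
\]

\smallskip
\noindent
\emph{Step 2. Removing the intervals.}
Let \(Z_1,\dots,Z_k\) be the intervals, with centers \(c_1\le\dots\le c_k\). Let \(\Pi_j\) be the Fourier multiplier with symbol \(\eta((\xi-c_j)/\lambda)\). Its norm on \(L^\infty\) is bounded by an absolute constant. Set
\[
M_0:=m,\qquad M_j:=M_{j-1}-m\cdot\Pi_j(M_{j-1}-1).
\]
Then
\[
M_j-1=(I-\Pi_j)(M_{j-1}-1)-(m-1)\cdot\Pi_j(M_{j-1}-1).
\]
Suppose that \(\spec(M_{j-1}-1)\) lies in \([0,\infty)\) and misses \(Z_1,\dots,Z_{j-1}\). The spectrum of the first term is contained in this set and misses \(Z_j\). The spectrum of the second term lies in \([\max\{0,c_j-2\lambda\}+4\lambda,\infty)\), which is to the right of \(Z_1,\dots,Z_j\). By induction, \(M:=M_k\) has the required spectrum. Every correction contains the factor \(m\), so the same induction gives \(|M|\le(C'A_0)^{k+1}\) on \(\R\) and \(|M|\le(C'A_0)^{k+1}e^{-r\lambda}\) on \(B\).
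\end{proof}

\noindent
We combine these multipliers with cutoffs of Ehrenpreis type. Fix \(r>0\). For large \(\lambda\), put \(n:=\lfloor r\lambda/12\rfloor\), let \(\beta\) be the uniform probability density on \([-\lambda/2n,\lambda/2n]\), and define
\[
\chi_\lambda:=\mathbf 1_{[-\lambda/2,\lambda/2]}*\beta^{*n}.
\]
Then \(0\le\chi_\lambda\le1\) and \(\supp\chi_\lambda\subset[-\lambda,\lambda]\). The variance of \(\beta^{*n}\) is \(O(\lambda)\), so \(\chi_\lambda\to1\) pointwise by Chebyshev's inequality. Moreover,
\begin{equation}\label{eq:chi}
|\widehat\chi_\lambda(t)|\le\lambda\min\Bigl\{1,\Bigl(\frac{2n}{\lambda|t|}\Bigr)^n\Bigr\}\le\lambda\min\Bigl\{1,\,3^{-n}\Bigl(\frac{r}{2|t|}\Bigr)^n\Bigr\}.
\end{equation}

\begin{lemma}[One-sided packets]\label{lem:packets}
For each \(k\in\N\) there is \(\delta_k>0\) with the following property. Let \(I=[t_0-r,t_0+r]\), let \(|I\setminus E|\le\delta_kr\), and let \(G\in C_c^\infty(t_0-r/2,t_0+r/2)\). Fix a sign \(\pm\), and for each \(\lambda\) let \(Y_\lambda\) be a union of at most \(k\) closed intervals of length \(\lambda\). Then for all large \(\lambda\) there is a function \(G_\lambda\) such that
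\begin{enumerate}
\item \(\check G_\lambda=\chi_\lambda\check G\) on \(Y_\lambda\), and \(\check G_\lambda(x)=0\) whenever \(\pm x>\lambda\);
\item \(\|G_\lambda\|_*\lesssim\lambda e^{r\lambda/36}\) and \(\|G_\lambda\mathbf 1_{(I\cap E)^c}\|_*\lesssim\lambda e^{-r\lambda/18}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(G^0:=(2\pi)^{-1}G*\widehat\chi_\lambda\), so that \(\check G^0=\chi_\lambda\check G\). By \eqref{eq:chi} and Minkowski's inequality,
\[
\|G^0\|_*\lesssim\lambda,\qquad\|G^0\mathbf 1_{I^c}\|_*\lesssim\lambda3^{-n}\lesssim\lambda e^{-r\lambda/12}.
\]
Choose \(\delta_k\) with \(C_{3k}\sqrt{\delta_k}\le1/36\).

For the sign \(+\), apply Lemma~\ref{lem:multiplier} with \(B=I\setminus E\) and with \(Z\) the closed \(\lambda\)-neighborhood of \(-Y_\lambda\). Put \(G_\lambda:=G^0M\). Since \(A\lesssim e^{r\lambda/36}\), both estimates in (b) follow. The continuous function \(\check G_\lambda-\check G^0\) is supported in
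\[
[-\lambda,\lambda]-\spec(M-1).
\]
This set lies in \((-\infty,\lambda]\) and misses \(Y_\lambda\), which proves (a). For the sign \(-\), take the neighborhood of \(Y_\lambda\) instead and use \(\overline M\).
\end{proof}

\subsection{A gap lemma}

The proof of the next lemma follows the Gaussian proof of Holmgren's theorem; see \cite{Sjostrand} and \cite[Section~8.5]{Hormander}. What we need is the observation that this argument works along any one sequence of scales. For \(d=1\) the lemma is a weak form of Beurling's gap theorem.

\begin{lemma}[Normals and large scales]\label{lem:gap}
Let \(v\in\mathcal S'(\R^d)\) and \(u=\check v\). Let \(z_0\in\supp u\), \(|\nu|=1\) and \(\rho_0>0\). Suppose that the open ball with center \(z_0+\rho_0\nu\) and radius \(\rho_0\) misses \(\supp u\). Then
\[
\dist(R\nu,\supp v)=o(|R|),\qquad R\to\pm\infty .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are \(0<\gamma<1\), a sign \(\epsilon=\pm1\) and a sequence of numbers \(\lambda\to\infty\) such that
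\[
\dist(-\epsilon\lambda\nu,\supp v)\ge2\gamma\lambda .
\]
All limits below are taken along this sequence.

\smallskip
\noindent
\emph{Step 1. Two estimates.}
Consider the entire functions
\[
U_\lambda(z):=\bigl\langle v(X),e^{iz\cdot X-|X|^2/2\lambda}\bigr\rangle
=\Bigl(\frac{\lambda}{2\pi}\Bigr)^{d/2}\bigl\langle u(z'),e^{-\lambda(z-z')^2/2}\bigr\rangle,\qquad z\in\C^d,
\]
where \(z^2=\sum z_j^2\). On \(\R^d\) they converge to \(u\) in the sense of distributions. For \(z=p+iq\), the moduli of the two test functions are
\[
\exp\Bigl(\frac\lambda2\bigl(|q|^2-|q+X/\lambda|^2\bigr)\Bigr)\qquad\text{and}\qquad
\exp\Bigl(\frac\lambda2\bigl(|q|^2-|p-z'|^2\bigr)\Bigr).
\]
The value of a tempered distribution on a test function is controlled by finitely many derivatives of that function, with a polynomial weight, on any fixed uniform neighborhood of the support. Here the derivatives and weights cost only a factor \(e^{o(\lambda)}\). Therefore, locally uniformly in \(p\) and \(q\),
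\begin{align}
\tfrac2\lambda\log|U_\lambda(p+iq)|&\le|q|^2-\dist(p,\supp u)^2+o(1),\label{eq:U1}\\
\tfrac2\lambda\log|U_\lambda(p+i\epsilon\nu)|&\le1-\gamma^2+o(1).\label{eq:U2}
\end{align}

\smallskip
\noindent
\emph{Step 2. The maximum principle.}
Put \(\rho:=\min\{\rho_0,\gamma/2\}\). Let \(0<\eta<\rho/2\), and let \(p\in\R^d\) satisfy \(|p-z_0|<\eta^2\). The function
\[
w(\zeta):=\tfrac2\lambda\log|U_\lambda(p+\zeta\nu)|+\operatorname{Re}\zeta^2,\qquad\zeta=\alpha+i\beta,
\]
is subharmonic. Consider it on the rectangle \(-\eta\le\alpha\le\rho-\eta\), \(|\beta|\le1\). For \(0\le\alpha\le\rho\) we have \(\dist(p+\alpha\nu,\supp u)\ge\alpha-\eta^2\). Hence \eqref{eq:U1} gives, on the whole rectangle,
\[
w\le\alpha^2-\dist(p+\alpha\nu,\supp u)^2+o(1)\le\eta^2+o(1).
\]
On the side \(\beta=\epsilon\), estimate \eqref{eq:U2} gives \(w\le\alpha^2-\gamma^2+o(1)\le-\gamma^2/2\) for large \(\lambda\). The harmonic function
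\[
P(\zeta):=\sin\frac{\pi(\alpha+\eta)}{\rho}\cdot\frac{\sinh(\pi(1+\epsilon\beta)/\rho)}{\sinh(2\pi/\rho)}
\]
lies between \(0\) and \(1\) on that side and vanishes on the other three. Also \(P(0)\ge c\eta\), where \(c>0\) depends only on \(\rho\). The maximum principle yields
\[
\tfrac2\lambda\log|U_\lambda(p)|=w(0)\le\eta^2-\tfrac12c\gamma^2\eta+o(1).
\]
Fix \(\eta<c\gamma^2/2\). Then \(U_\lambda\to0\) uniformly on the ball \(|p-z_0|<\eta^2\). Thus \(u\) vanishes near \(z_0\), which is a contradiction.
\end{proof}

\section{Weighted composition operators}
\label{sec:wco}

Throughout this section \(\varphi\) is continuous. When \(\psi\in\Lul\), let \(\mu\) be the image of the measure \(\psi(x)\,dx\) under the map \(x\mapsto(-x,\varphi(x))\). It is a nonzero tempered measure on \(\R^2\). Put \(u:=\check\mu\), so that formally
\[
u(y,t)=\int_\R\psi(x)e^{i(t\varphi(x)-yx)}\,dx .
\]
This distribution is the kernel of \(W\) on the Fourier side:
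\begin{equation}\label{eq:kernel}
\bigl\langle u,\overline{H(y)}\,G(t)\bigr\rangle=(W\check G,\check H),\qquad G,H\in C_c^\infty(\R).
\end{equation}

Given \(a\in\R\), we put
\begin{equation}\label{eq:Sigma}
\theta(x):=\varphi(x)-ax,\qquad\Sigma:=\overline{\bigcup_{t\in\R}\spec(\psi e^{it\theta})} .
\end{equation}
For test functions \(G\) and \(H\),
\[
\langle u,H(y-at)G(t)\rangle=\int_\R G(t)\,\bigl\langle\widehat{\psi e^{it\theta}},H\bigr\rangle\,dt,
\]
and the integrand is continuous in \(t\). Consequently, \(\Sigma\) is the smallest closed set for which
\begin{equation}\label{eq:supp}
\supp u\subset\{(y,t):\ y-at\in\Sigma\}.
\end{equation}

\subsection{Structural reduction}

We first show that \(u\) vanishes on an open set, although \(S\) and \(T^c\) may have no interior.

\begin{proposition}[From measurable sets to open sets]\label{prop:open}
Let \(\varphi\) be admissible, and suppose that \(W\) carries \(S\) into \(T\). If \(t_0\) is a density point of \(S\) and \(y_0\) is a density point of \(T^c\), then \(u\) vanishes near \((y_0,t_0)\).
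\end{proposition}

\begin{proof}
By Lemma~\ref{lem:carleson}, \eqref{eq:C} holds and \(\psi\in\Lul\).

\smallskip
\noindent
\emph{Step 1. The shape of the graph.}
Choose \(L\ge1\) such that
\begin{equation}\label{eq:coarse}
|\varphi(x)-\varphi(x')|\le L(1+|x-x'|).
\end{equation}
Put \(X_\lambda:=\{|\varphi|\le\lambda\}\) for \(\lambda\ge1\). An interval of length \(\lambda\) centered at a point of \(X_\lambda\) lies in \(X_{3L\lambda}\). By \eqref{eq:G}, a \(\lambda\)-separated subset of \(X_\lambda\) therefore has a bounded number of points. In particular \(X_\lambda\) is bounded, so \(\varphi\) tends to \(+\infty\) or to \(-\infty\) as \(x\to-\infty\).

Replacing \((\varphi,S,t_0)\) by \((-\varphi,-S,-t_0)\) if necessary, we may assume that the limit is \(-\infty\). Then there is \(K\in\N\) such that, for all \(\lambda\ge1\),
\begin{equation}\label{eq:shape}
X_\lambda\text{ is covered by \(K\) intervals of length \(\lambda\)},\qquad
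\sup_{x\le\lambda}\varphi(x)\le K\lambda .
\end{equation}

\smallskip
\noindent
\emph{Step 2. Packets with opposite errors.}
Choose \(r>0\) so small that the intervals \(I=[t_0-r,t_0+r]\) and \(J=[y_0-r,y_0+r]\) satisfy
\[
|I\setminus S|\le\delta_{K+1}r,\qquad|J\cap T|\le\delta_{K+1}r .
\]
Let \(G\in C_c^\infty(t_0-r/2,t_0+r/2)\) and \(H\in C_c^\infty(y_0-r/2,y_0+r/2)\). Apply Lemma~\ref{lem:packets} to \(G\), with \(E=S\), the sign \(-\) and \(Y_\lambda=[-\lambda,K\lambda]\). Apply it also to \(H\), with \(E=T^c\), the sign \(+\) and \(Y_\lambda\supset X_\lambda\). We obtain \(G_\lambda\) and \(H_\lambda\) such that
\[
\check G_\lambda=\chi_\lambda\check G\ \text{ on }(-\infty,K\lambda],\qquad
\check H_\lambda=\chi_\lambda\check H\ \text{ on }X_\lambda\cup(\lambda,\infty).
\]
We claim that
\begin{equation}\label{eq:nointeraction}
\check G_\lambda(\varphi(x))\,\overline{\check H_\lambda(x)}
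=(\chi_\lambda\check G)(\varphi(x))\,\overline{(\chi_\lambda\check H)(x)},\qquad x\in\R .
\end{equation}
If \(x>\lambda\), the second factors both vanish. If \(x\le\lambda\), then \(\varphi(x)\le K\lambda\), so the first factors agree. They vanish unless \(x\in X_\lambda\), and in that case the second factors agree as well. This proves \eqref{eq:nointeraction}. By dominated convergence,
\[
(W\check G_\lambda,\check H_\lambda)\longrightarrow(W\check G,\check H),\qquad\lambda\to\infty .
\]

\smallskip
\noindent
\emph{Step 3. The limit is zero.}
Put \(G_\lambda':=G_\lambda\mathbf 1_{I\cap S}\) and \(H_\lambda':=H_\lambda\mathbf 1_{J\cap T^c}\). Since \(W\) carries \(S\) into \(T\), we have \((W\check G_\lambda',\check H_\lambda')=0\). Lemmas~\ref{lem:carleson}(b) and~\ref{lem:packets}(b) now give
\[
|(W\check G_\lambda,\check H_\lambda)|
\lesssim\|G_\lambda-G_\lambda'\|_*\|H_\lambda\|_*+\|G_\lambda\|_*\|H_\lambda-H_\lambda'\|_*
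\lesssim\lambda^2e^{-r\lambda/36}.
\]
Hence \((W\check G,\check H)=0\). By \eqref{eq:kernel}, \(u\) vanishes on the open square of side \(r\) centered at \((y_0,t_0)\).
\end{proof}

\noindent
Next we show that a single gap propagates along parallel lines.

\begin{proposition}[Asymptotic slope]\label{prop:slope}
Let \(\varphi\) be uniformly continuous and \(\psi\in\Lul\). If \(\supp u\ne\R^2\), then the finite limit \(a=\lim_{|x|\to\infty}\varphi(x)/x\) exists, and equality holds in \eqref{eq:supp} for this value of \(a\).
\end{proposition}

\begin{proof}
\emph{Step 1. The normals have a common direction.}
Let \(z\notin\supp u\), let \(z_0\) be a nearest point of \(\supp u\), and put
\[
\nu=(\nu_1,\nu_2):=\frac{z-z_0}{|z-z_0|}.
\]
By Lemma~\ref{lem:gap}, there are points \(x_R\) such that
\[
x_R=-R\nu_1+o(|R|),\qquad\varphi(x_R)=R\nu_2+o(|R|),\qquad R\to\pm\infty .
\]
By \eqref{eq:coarse}, \(\varphi(-R\nu_1)=R\nu_2+o(|R|)\). This excludes \(\nu_1=0\), and it shows that \(\varphi(x)/x\to a:=-\nu_2/\nu_1\) as \(|x|\to\infty\). The limit does not depend on \(z\). So every such \(\nu\) is orthogonal to the same vector \((a,1)\).

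\smallskip
\noindent
\emph{Step 2. The support is a union of lines.}
The function \(z\mapsto\dist(z,\supp u)\) is Lipschitz. At a point of differentiability, its gradient is \(0\) if \(z\in\supp u\), and is the vector \(\nu\) otherwise. Its derivative in the direction \((a,1)\) thus vanishes almost everywhere, so it is constant on the lines \(y-at=c\). Hence \(\supp u\) is a union of such lines. The minimality of \(\Sigma\) gives equality in \eqref{eq:supp}.
\end{proof}

\subsection{The characterization}

\begin{theorem}[Arbitrary spectra]\label{thm:main}
Let \(S,T\subset\R\) be measurable, with \(|S|>0\) and \(|T^c|>0\), and let \(\varphi\) be admissible. Then \(W_{\psi,\varphi}\) carries \(S\) into \(T\) if and only if the following conditions hold:
\begin{enumerate}
\item the Carleson condition \eqref{eq:C} is satisfied;
\item the finite limit \(a=\lim_{|x|\to\infty}\varphi(x)/x\) exists and is not zero;
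\item the set \(\Sigma\) in \eqref{eq:Sigma} satisfies \(\Sigma\subset T\ominus aS\).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.}
Lemma~\ref{lem:carleson} gives (a) and \(\psi\in\Lul\). By Proposition~\ref{prop:open}, \(\supp u\ne\R^2\), so Proposition~\ref{prop:slope} applies. If \(a=0\), then \(|\{|\varphi|\le\lambda\}|/\lambda\to\infty\), contrary to \eqref{eq:G}. This proves (b).

Let \(c\in\Sigma\), and suppose that \(|(aS+c)\cap T^c|>0\). Then there is a density point \(t_0\) of \(S\) such that \(y_0:=at_0+c\) is a density point of \(T^c\). Proposition~\ref{prop:open} says that \((y_0,t_0)\notin\supp u\), whereas Proposition~\ref{prop:slope} says that \((y_0,t_0)\in\supp u\). This contradiction proves (c).

\smallskip
\noindent
\emph{Sufficiency.}
By (a), \(\psi\in\Lul\). Let \(t\) and \(y\) be density points of \(S\) and \(T^c\), and put \(c:=y-at\). Then \(y\) is a density point of both \(aS+c\) and \(T^c\), so \(c\notin T\ominus aS\). By (c) and \eqref{eq:supp}, \((y,t)\notin\supp u\).

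Now let \(Q\) and \(Q'\) be compact sets of density points of \(S\) and \(T^c\), respectively. The set \(Q'\times Q\) has positive distance from \(\supp u\). Mollifying, and using \eqref{eq:kernel} and Lemma~\ref{lem:carleson}(b), we obtain
\[
(W\check G,\check H)=0,\qquad G\in L^2(Q),\quad H\in L^2(Q').
\]
By inner regularity, this extends to all \(G\in L^2(S)\) with bounded support and all \(H\in L^2(T^c)\). Thus \(W\check G\in PW_T\).
\end{proof}

\noindent
The strength of condition (c) comes from the fact that \(\Sigma\) is large unless \(\varphi\) is affine.

\begin{lemma}[Size of \(\Sigma\)]\label{lem:size}
Let \(\psi\in\Lul\), and suppose that the continuous function \(\theta\) in \eqref{eq:Sigma} is not constant.
\begin{enumerate}
\item We have \(\dist(y,\Sigma)=o(|y|)\) as \(y\to\pm\infty\).
\item If \(\theta\) is Lipschitz and \(\psi\ne0\) almost everywhere, then \(\sup_{y\in\R}\dist(y,\Sigma)<\infty\).
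\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bounded Borel functions \(g\) for which
\begin{equation}\label{eq:g}
\spec\bigl(\psi\cdot(g\circ\theta)\bigr)\subset\Sigma .
\end{equation}
They form a vector space that contains all trigonometric polynomials and is closed under bounded pointwise limits. So \eqref{eq:g} holds for every bounded Borel function \(g\).

\smallskip
\noindent
(a) Choose \(c_1\) in the essential range of \(\theta\) on \(\{\psi\ne0\}\), and choose a value \(c_2\ne c_1\) of \(\theta\). Let \(g\) be the indicator of the interval \(|c-c_1|<|c_1-c_2|/2\). Then \(\psi\cdot(g\circ\theta)\) is not zero, but it vanishes on an interval. Apply Lemma~\ref{lem:gap} to this function, with \(d=1\), and use \eqref{eq:g}.

\smallskip
\noindent
(b) We may assume that \(\psi\) has no zeros. The set where \(\theta'\) exists and is not zero has positive measure. It is covered by the closed sets
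\[
\bigl\{x:\ |\theta(x')-\theta(x)|\ge|x'-x|/n\ \text{ whenever }|x'-x|\le1/n\bigr\},\qquad n\in\N .
\]
Hence \(\theta\) is injective on some compact set \(Q\) of positive measure. For \(x\in\Omega:=\theta^{-1}(\theta(Q))\), let \(x^*\) be the unique point of \(Q\) with \(\theta(x^*)=\theta(x)\). It depends continuously on \(\theta(x)\).

Suppose that \(\Sigma\) misses intervals \([y_k-L_k,y_k+L_k]\) with \(1\le L_k\to\infty\). Take a Schwartz function \(\rho\) with \(\rho(0)=1\) and \(\spec\rho\subset[-1,1]\). By \eqref{eq:g},
\[
\int_\R\psi(x)g(\theta(x))\,e^{-iy_kx}\rho(L_k(x-x_0))\,dx=0
\]
for all \(x_0\in\R\) and all bounded Borel \(g\). Approximate \(x^*\) uniformly by simple functions of \(\theta(x)\), and add the corresponding identities. In the limit we obtain
\[
\int_\Omega\psi(x)\frac{|\psi(x^*)|}{\psi(x^*)}\,e^{-iy_k(x-x^*)}\rho\bigl(L_k(x-x^*)\bigr)\,dx=0 .
\]
On \(Q\) the integrand equals \(|\psi|\). On \(\Omega\setminus Q\) it tends to \(0\) as \(k\to\infty\). It is dominated by a multiple of \(|\psi(x)|(1+|x|)^{-2}\). Thus \(\int_Q|\psi|=0\), which is a contradiction.
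\end{proof}

\section{Classification of the symbols}
\label{sec:class}

We apply Theorem~\ref{thm:main} in three situations: a single space, a target of finite measure, and a target of zero lower density.

\subsection{Operators on a fixed space}

\begin{theorem}[Affine or periodic]\label{thm:self}
Let \(|S|>0\) and \(|S^c|>0\), and let \(\varphi\) be admissible. Then \(W_{\psi,\varphi}\) carries \(S\) into itself if and only if \(\psi\in\Lul\) and one of the following conditions holds:
\begin{enumerate}
\item \(\varphi(x)=ax+b\) with \(a\ne0\), and \(\spec\psi\subset S\ominus aS\);
\item there are \(a\in\{1,-1\}\), \(c\in\R\) and \(\omega>0\) such that
\[
S=S+\omega=aS+c,
\]
and the functions \(e^{-icx}\psi(x)\) and \((\varphi(x)-ax)\mathbf 1_{\{\psi\ne0\}}(x)\) have period \(2\pi/\omega\), up to null sets.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.}
In both cases \(\theta=\varphi-ax\) is bounded. In case (b) this follows from uniform continuity, since \(\theta\) is constant on some progression \(x_0+(2\pi/\omega)\Z\). So conditions (a) and (b) of Theorem~\ref{thm:main} hold. In case (a) we have \(\Sigma=\spec\psi\), and in case (b) we have \(\Sigma\subset c+\omega\Z\). Either way \(\Sigma\subset S\ominus aS\).

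\smallskip
\noindent
\emph{Necessity.}
By Lemma~\ref{lem:carleson}, \(\psi\in\Lul\). Theorem~\ref{thm:main} gives a slope \(a\ne0\) such that
\begin{equation}\label{eq:self}
aS+c\subset S\qquad\text{for every }c\in\Sigma .
\end{equation}
If \(\theta\) is constant, this is (a). Assume that it is not, so that Lemma~\ref{lem:size}(a) applies.

\smallskip
\noindent
\emph{Step 1. The slope is \(\pm1\).}
Suppose that \(|a|<1\). There is a constant \(C\) such that
\[
\dist(y,\Sigma)\le\frac{|a|}2|y|+C,\qquad y\in\R .
\]
Fix \(y_0\in\R\). Given \(y_n\), let \(c_n\) be a nearest point of \(\Sigma\), and put \(y_{n+1}:=(y_n-c_n)/a\). Then \(|y_{n+1}|\le|y_n|/2+C/|a|\), so the sequence \((y_n)\) is bounded.

Compose the maps \(t\mapsto at+c_j\), \(0\le j<n\), with the map for \(j=n-1\) applied first. The result is the map
\[
A_n(t)=y_0+a^n(t-y_n),
\]
and \(A_n(S)\subset S\) by \eqref{eq:self}. Fix a bounded set \(S_0\subset S\) of positive measure. The set \(A_n(S_0)\subset S\) has measure \(|a|^n|S_0|\) and lies within distance \(O(|a|^n)\) of \(y_0\). So \(y_0\) is not a density point of \(S^c\). Since \(y_0\) is arbitrary, \(|S^c|=0\), which is a contradiction.

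If \(|a|>1\), then \eqref{eq:self} gives \(a^{-1}S^c-c/a\subset S^c\). The same argument, applied to \(S^c\), \(1/a\) and \(-\Sigma/a\), shows that \(|S|=0\). Therefore \(a=\pm1\).

\smallskip
\noindent
\emph{Step 2. The spectrum is periodic.}
We claim that equality holds in \eqref{eq:self}. If \(a=-1\), this is because \(t\mapsto c-t\) is an involution.

If \(a=1\), then \(\Sigma\subset S\ominus S\). The set \(S\ominus S\) is an additive semigroup, and it is closed because translation is continuous in \(L^1\). By Lemma~\ref{lem:size}(a), it has elements of both signs. Such a semigroup is a group. Indeed, if its elements \(p,q\) have opposite signs, then \(kp+lq\) can be made arbitrarily small with \(k,l\ge1\), and so \((k-1)p+lq\) approximates \(-p\). This proves the claim.

It follows that the difference of any two points of \(\Sigma\) is a period of \(S\). The periods form a closed subgroup of \(\R\). It is not \(\{0\}\), since \(\Sigma\) is infinite, and it is not \(\R\), since \(S\) and \(S^c\) have positive measure. Hence it equals \(\omega\Z\) for some \(\omega>0\). Fixing \(c\in\Sigma\), we get \(\Sigma\subset c+\omega\Z\).

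\smallskip
\noindent
\emph{Step 3. The weight and the symbol are periodic.}
Let \(F\in\Lul\) have spectrum in \(\omega\Z\). Its convolution with any Schwartz function is bounded, and a bounded function with a one-point spectrum is a multiple of an exponential. So \(\widehat F\) is a sum of point masses on \(\omega\Z\), and \(F\) has period \(2\pi/\omega\). Applying this to \(e^{-icx}\psi e^{it\theta}\) for all rational \(t\) gives (b).
\end{proof}

\begin{corollary}[Composition operators]\label{cor:self}
Let \(|S|>0\) and \(|S^c|>0\), and let \(\varphi:\R\to\R\) be uniformly continuous. Then \(C_\varphi\) carries \(S\) into itself if and only if one of the following conditions holds:
\begin{enumerate}
\item \(\varphi(x)=ax+b\) with \(a\ne0\), and \(aS\subset S\);
\item \(\varphi(x)=ax+\theta(x)\), where \(a=\pm1\), and for some \(\omega>0\) the function \(\theta\) has period \(2\pi/\omega\) and \(S=S+\omega=aS\).
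\end{enumerate}
\end{corollary}

\begin{proof}
In both directions \(\varphi\) is admissible; for necessity, use Lemma~\ref{lem:carleson}. Take \(\psi\equiv1\) in Theorem~\ref{thm:self}. Then \(\spec\psi=\{0\}\), and the periodicity of \(e^{-icx}\) means that \(c\in\omega\Z\).
\end{proof}

\begin{corollary}[Convolution operators]
Let \(\varphi\) be a bi-Lipschitz homeomorphism of \(\R\). Suppose that \(C_\varphi\) commutes with a bounded convolution operator on \(L^2(\R)\) that is not a multiple of the identity. Then \(\varphi\) is affine, or one of the functions \(\varphi(x)\pm x\) is periodic.
\end{corollary}

\begin{proof}
A convolution operator is normal. By Fuglede's theorem, \(C_\varphi\) commutes with its spectral projections. One of them projects onto a space \(PW_S\) with \(|S|>0\) and \(|S^c|>0\), so Corollary~\ref{cor:self} applies.
\end{proof}

\begin{remark}
If \(S\) and \(S^c\) each contain an interval, then Corollary~\ref{cor:self} holds for every homeomorphism \(\varphi\), uniformly continuous or not. Indeed, in this case \eqref{eq:kernel} shows directly that \(u\) vanishes on an open rectangle.

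Consider Step~1 of Proposition~\ref{prop:slope}. If \(\nu_1=0\), then \(\varphi(x)/x\) is unbounded at infinity. If \(\nu_1\ne0\), monotonicity gives \(\varphi(x)/x\to a\), since \(x\) lies between the points \(x_R\) with \(R=-(1\pm\varepsilon)x/\nu_1\). So the same alternative occurs for all normals. In the first case, Step~2 shows that \(\supp u\) is invariant under translations in \(y\). Then \(C_\varphi\) annihilates a nonzero function, which is absurd. In the second case \(a\ne0\) by \eqref{eq:G}. Hence \eqref{eq:shape} holds for \(\varphi\) or for \(-\varphi\), and the remaining arguments are unchanged.
\end{remark}

\subsection{The case \(|T|<\infty\)}

In this range the space \(PW_T\) has a reproducing kernel, and no regularity need be assumed of the symbol of a composition operator.

\begin{theorem}[Spectra of finite measure]\label{thm:finite}
Let \(|S|>0\) and \(|T|<\infty\). Suppose either that \(\essinf|\psi|>0\) and \(\varphi\) is an arbitrary Borel function, or that \(\varphi\) is admissible. Then \(W_{\psi,\varphi}\) carries \(S\) into \(T\) if and only if the following conditions hold:
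\begin{enumerate}
\item \(\varphi(x)=ax+b\) almost everywhere, with \(a\ne0\);
\item \(\psi\in L^\infty(\R)\) and \(\spec\psi\subset T\ominus aS\).
\end{enumerate}
In this case \(\psi\) agrees almost everywhere with an entire function of exponential type, and
\[
\|W_{\psi,\varphi}\|_{PW_S\to PW_T}\le|a|^{-1/2}\|\psi\|_\infty .
\]
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}, and the norm estimate is a change of variables. For necessity, Lemma~\ref{lem:uc} allows us to assume that \(\varphi\) is admissible. Then \(\Sigma\subset T\ominus aS\) by Theorem~\ref{thm:main}. If \(S_0\subset S\) is bounded and has positive measure, then
\[
|(aS_0+c)\cap T|\longrightarrow0,\qquad|c|\to\infty .
\]
So \(T\ominus aS\) is bounded, and Lemma~\ref{lem:size}(a) forces \(\theta\) to be constant. Finally, \(\psi\) belongs to \(\Lul\) and has compact spectrum. It therefore equals its convolution with a suitable Schwartz function, and is bounded.
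\end{proof}

\begin{corollary}[Isomorphisms]
Let \(S\) and \(T\) have finite positive measure, and let \(\psi\) and \(\varphi\) be arbitrary Borel functions. Then \(W_{\psi,\varphi}\) maps \(PW_S\) onto \(PW_T\) if and only if
\[
\varphi(x)=ax+b,\qquad\psi(x)=\gamma e^{icx},\qquad T=aS+c
\]
almost everywhere, for some real \(a\ne0\), \(b\), \(c\) and some complex \(\gamma\ne0\).
\end{corollary}

\begin{proof}
Sufficiency is clear. Suppose that \(W\) is onto. By the closed graph and open mapping theorems, every \(F\in PW_T\) equals \(Wf\) for some \(f\in PW_S\) with \(\|f\|_\infty\lesssim\|f\|_2\lesssim\|F\|_2\). Hence \(|F|\lesssim|\psi|\,\|F\|_2\) almost everywhere. Testing on the rational translates of \(\check{\mathbf 1}_T\) gives \(\essinf|\psi|>0\).

By Theorem~\ref{thm:finite}, \(\varphi(x)=ax+b\), the weight is bounded, and \(aS+c\subset T\) for all \(c\in\spec\psi\). The inverse of \(W\) is an operator of the same kind with slope \(1/a\), so the same theorem gives \(|T|\le|a||S|\). Thus \(aS+c=T\) for every \(c\in\spec\psi\). A set of finite positive measure has no nonzero period. Therefore \(\spec\psi\) is a single point, and \(\psi\) is a multiple of an exponential.
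\end{proof}

\subsection{The density threshold}

\begin{theorem}[Nonaffine symbols spread the spectrum]\label{thm:density}
Let \(|S|>0\) and \(\essinf|\psi|>0\), and let \(\varphi\) be Lipschitz and not affine. If \(W_{\psi,\varphi}\) carries \(S\) into \(T\), then there are \(L,\gamma>0\) such that
\[
|T\cap[y,y+L]|\ge\gamma,\qquad y\in\R .
\]
\end{theorem}

\begin{proof}
We may assume that \(|T^c|>0\). By Lemma~\ref{lem:carleson}, \(\varphi\) is admissible. Fix a bounded set \(S_0\subset S\) of positive measure. By Theorem~\ref{thm:main}, \(aS_0+c\subset T\) for every \(c\in\Sigma\). By Lemma~\ref{lem:size}(b), every sufficiently long interval contains one of these sets. Take \(\gamma=|a||S_0|\).
\end{proof}

\begin{remark}
The conclusion says that \(T\) has positive lower Beurling density. No universal lower bound for this density is possible. By Theorem~\ref{thm:main}, the symbol \(x+(2\omega)^{-1}\sin\omega x\) carries \([0,1]\) into \([0,1]+\omega\Z\), a set of density \(1/\omega\) for \(\omega>1\).
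\end{remark}

\section{Sharpness of the hypotheses}
\label{sec:sharp}

We conclude by examining the two parts of the definition of an admissible symbol.

\subsection{Uniform continuity}

Let \(\omega>2\), and let \(\psi_1,\psi_2\) be nonzero smooth functions with period \(2\pi/\omega\) and disjoint supports. Choose a smooth periodic function \(p\) with \(1\le p\le2\) and \(p=j\) on \(\supp\psi_j\). Put \(\psi:=\psi_1+\psi_2\) and \(\varphi(x):=xp(x)\). Then
\[
W_{\psi,\varphi}f(x)=\psi_1(x)f(x)+\psi_2(x)f(2x),
\]
so \(W_{\psi,\varphi}\) carries \([0,1]\) into \([0,2]+\omega\Z\). The symbol is smooth and satisfies \eqref{eq:G}, but it has no asymptotic slope. So Theorem~\ref{thm:main} fails for symbols that are merely continuous.

Likewise, Corollary~\ref{cor:self} fails for merely measurable symbols. Boole's transformation \(x-1/x\) induces an isometry of the Hardy space \(PW_{(0,\infty)}\).

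\subsection{The growth condition}

Without \eqref{eq:G}, boundedness imposes no local restriction on the symbol. The proof is a correction scheme in the spirit of Menshov's theorem and of Kargaev's construction; see \cite{HJ,Koosis}.

\begin{theorem}[Failure of rigidity]\label{thm:flexible}
Let \(\varphi_0\in C^\infty(\R)\) be real-valued, let \(\psi_0\in C_c^\infty(-1,1)\) be nonzero, and let \(\varepsilon>0\). There are a set \(T\) with \(|T|<\varepsilon\), a smooth Lipschitz function \(\varphi\), and a smooth function \(\psi\in L^2(\R)\) such that
\[
\varphi=\varphi_0\quad\text{and}\quad\psi=\psi_0\qquad\text{on }[-1,1],
\]
and \(W_{\psi,\varphi}\) is a Hilbert--Schmidt operator from \(PW_{[-1,1]}\) into \(PW_T\).
\end{theorem}

\begin{proof}
For a pair \((\psi,\varphi)\) with \(\psi\in L^2\), put
\[
V(y,t):=\widehat{\psi e^{it\varphi}}(y),\qquad y\in\R,\quad|t|\le1 .
\]
This function belongs to \(L^2(\R\times[-1,1])\), and \(\widehat{W\check G}=\int G(t)V(\cdot,t)\,dt\). So it suffices to arrange that \(V=0\) almost everywhere on \(T^c\times[-1,1]\).

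An \emph{atom} is a function \(A(y,t)=g(y)e^{ist}\), where \(s\in\R\) and \(0\ne g\in L^2\) is supported in an interval \([n,n+1]\). Its \emph{size} is \(|A|:=\|g\|_2\). We also put \(\|g\|_{\rm am}:=\sum_{n\in\Z}\|g\|_{L^2[n,n+1]}\).

\smallskip
\noindent
\emph{Step 1. The initial pair.}
Let \(V_0\) correspond to \((\psi_0,\varphi_0)\). Multiply it by a function of \(t\) in \(C_c^\infty(-\pi,\pi)\) that equals \(1\) on \([-1,1]\). The product is a Schwartz function. Expanding it in a Fourier series in \(t\), we write \(V_0\) as a sum of atoms with finite total size \(\sigma_0\).

\smallskip
\noindent
\emph{Step 2. Correcting one atom.}
Let \(A=g(y)e^{ist}\) be an atom and let \(0<\delta<1\). Choose a smooth \(2\pi\)-periodic function \(\Theta(x)=\sum_m\Theta_me^{imx}\) such that
\[
\supp\Theta\subset[-\delta,\delta]+2\pi\Z,\qquad\Theta_0=1,\qquad\sum_m|\Theta_m|^2\lesssim1/\delta .
\]
Choose \(N\) with \(\sum_{|m|>N}|\Theta_m|\le1/4\). Since Schwartz functions are dense for the norm \(\|\cdot\|_{\rm am}\), there is \(b\in C_c^\infty(\R)\) such that
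\[
\|\widehat b-g\|_{\rm am}\sum_m|\Theta_m|\le|A|/4 .
\]
Let \(J\) be a compact interval containing \(\supp b\). For large \(\Lambda\ge1\), the intervals \(J-m\Lambda\), \(0<|m|\le N\), are disjoint. On \(J-m\Lambda\) define
\[
\psi_A(x):=\Theta_mb(x+m\Lambda),\qquad\varphi_A(x):=s+m\delta,
\]
and put \(\psi_A=0\) elsewhere. Then \(\|\psi_A\|_2^2\lesssim|A|^2/\delta\) with an absolute constant, and the pair gives
\[
V_A(y,t)=\sum_{0<|m|\le N}\Theta_me^{im(\Lambda y+\delta t)}\,\widehat b(y)e^{ist}.
\]
Let \(T_A\) be the set of points \(y\) in the unit interval supporting \(g\) for which \(\dist(\Lambda y,2\pi\Z)\le2\delta\). Then \(|T_A|\le9\delta\), and \(A(y,t)\Theta(\Lambda y+\delta t)=0\) on \(T_A^c\times[-1,1]\). On this set, therefore,
\[
A+V_A=\sum_{0<|m|\le N}\Theta_me^{im(\Lambda y+\delta t)}(\widehat b-g)(y)e^{ist}
-\sum_{|m|>N}\Theta_me^{im(\Lambda y+\delta t)}g(y)e^{ist}.
\]
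The right-hand side is a sum of atoms with total size at most \(|A|/2\). We call them the children of \(A\).

\smallskip
\noindent
\emph{Step 3. Iteration.}
The atoms of Step~1 form generation \(0\), and the children of generation \(n\) form generation \(n+1\). The total size of generation \(n\) is at most \(2^{-n}\sigma_0\). Fix \(\eta>0\) with \(18\eta\sigma_0<\min\{1,\varepsilon\}\). Index the atoms by finite sequences of positive integers, and treat them one at a time, each before its descendants. To the atom \(A\) apply Step~2 with \(\delta=\eta|A|\).

At each stage, take \(\Lambda\) so large that the new intervals lie beyond \([-1,1]\) and beyond all earlier intervals. We may also require each gap next to a new interval to be longer than \(1\) plus the difference of the symbol values at its ends. Then \(\varphi_0|_{[-1,1]}\) and all the \(\varphi_A\) extend to a single smooth Lipschitz function \(\varphi\). Put
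\[
\psi:=\psi_0+\sum_A\psi_A,\qquad T:=\bigcup_AT_A .
\]
The function \(\psi\) is smooth. It belongs to \(L^2\), because the supports are disjoint and \(\sum_A\|\psi_A\|_2^2\lesssim\sigma_0/\eta\). Also \(|T|\le18\eta\sigma_0<\varepsilon\).

The series \(V=V_0+\sum_AV_A\) is orthogonal and converges in \(L^2\). On \(T^c\times[-1,1]\), its partial sum over the generations \(0,\dots,n\) equals the sum of the atoms of generation \(n+1\). The norm of that sum is at most \(2^{-n}\sigma_0\). Letting \(n\to\infty\), we conclude that \(V=0\) on \(T^c\times[-1,1]\).
\end{proof}

\end{document}
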